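# Stable Gaussian bounds and Hölder regularity for degenerate parabolic equations with complex coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For divergence form parabolic operators with complex measurable coefficients and an $A_2$ weight, Baadi proved that Gaussian upper bounds are equivalent to Moser's local boundedness estimate for the operator and its adjoint. We show that a uniform weak type $(1,1)$ bound for the propagators and their adjoints already suffices. Our main result is that Gaussian bounds persist under all small $L^\infty$ perturbations of the coefficients if and only if the operator and its adjoint satisfy Nash's Hölder estimate. An explicit example has Gaussian bounds and a discontinuous heat kernel. It also shows that the two Moser hypotheses in Baadi's theorem are independent.

## 1. Introduction

### 1.1 Setting

Fix $n\ge1$ and $\omega\in A_2(\mathbb R^n)$. Integrals, the norms $\|\cdot\|_p$, the pairing $\langle f,g\rangle=\int f\bar g$ and the averages $(f)_E$ are taken with respect to $d\omega=\omega\,dx$, or $d\omega\,dt$ in space-time. Write
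$$V(x,r)=\omega(B(x,r)),\qquad Q_r(t,x)=(t-r^2,t)\times B(x,r),\qquad \operatorname{div}_\omega G=\omega^{-1}\operatorname{div}(\omega G).$$

Let $\mathcal E$ be the open subset of $L^\infty(\mathbb R^{1+n};\mathbb C^{n\times n})$ consisting of all $a$ such that, for some $\nu,M>0$,
$$|a\xi|\le M|\xi|,\qquad \operatorname{Re}(a\xi\cdot\bar\xi)\ge\nu|\xi|^2\qquad(\xi\in\mathbb C^n).$$
Put $\mathcal H_a=\partial_t-\operatorname{div}_\omega(a\nabla)$. This is the operator of [B1] with $A=\omega a$. Its fundamental solution is a family of operators $\Gamma_a(t,s)$ on $L^2$. With $a^\dagger(t,x)=a(-t,x)^*$ we have
$$\Gamma_a(t,s)^*=\Gamma_{a^\dagger}(-s,-t).$$
A *solution* in $I\times B$ is a weak solution $u\in L^2(I;H^1_\omega(B))$ of $\mathcal H_au=0$. A constant is *structural* if it depends only on $n,[\omega]_{A_2},\nu,M$.

We consider three subsets of $\mathcal E$. In each definition the constants may depend on $a$, but on nothing else.

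* $a\in\mathcal G$ (Gauss) if there are $C,k>0$ such that each $\Gamma_a(t,s)$, $t>s$, has a kernel satisfying, almost everywhere,
$$|\Gamma_a(t,x;s,y)|\le \frac{C\,e^{-k|x-y|^2/(t-s)}}{\sqrt{V(x,\sqrt{t-s})\,V(y,\sqrt{t-s})}}.\tag{G}$$
* $a\in\mathcal M$ (Moser) if every solution in every cylinder $Q_{2R}$ satisfies
$$\|u\|_{L^\infty(Q_R)}\le C\,(|u|^2)_{Q_{2R}}^{1/2}.\tag{M}$$
* $a\in\mathcal N$ (Nash) if, for some $\alpha\in(0,1]$, every solution in every cylinder $Q_{2R}$ has a representative satisfying, on $Q_R$,
$$|u(t,x)-u(t',x')|\le C\Big(\frac{|x-x'|+|t-t'|^{1/2}}R\Big)^{\alpha}(|u|^2)_{Q_{2R}}^{1/2}.\tag{N}$$

By doubling, $\mathcal N\subset\mathcal M$. In [B1], (M) is required of solutions in a neighbourhood of the cylinder. Exhaustion by smaller cylinders shows that this gives the same class.

### 1.2 Previous results

Baadi [B1, Theorem 1.1] proved the following.

1. $a\in\mathcal G$ if and only if $a,a^\dagger\in\mathcal M$. His proof bounds the constants in (G) in terms of structural constants and those in (M).
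2. If $a$ is real, then (M), (G) and a Gaussian lower bound of the same form hold with structural constants.

For $\omega=1$ these statements are due to Hofmann–Kim [HK] and to Moser and Aronson [Ar]. Weighted upper bounds for real coefficients were obtained earlier in [CR, AN]. The sequel [B2] allows lower order terms and again assumes Moser's estimates.

For $\omega=1$, Hölder estimates are known to be stable under small $L^\infty$ perturbations, and hence to give Gaussian bounds for all nearby coefficients. This is due to Auscher [Au] for time-independent coefficients. See [HK] for time-dependent perturbations of real coefficients and [BCE] for domains. For general complex coefficients (M) fails in every dimension, by [Mo] for $n\ge2$ and [AEK] for $n=1$.

For heat kernels of manifolds and self-adjoint semigroups, on-diagonal bounds are known to imply Gaussian bounds [Gr, CS]. On-diagonal bounds in turn follow from $L^1$ bounds and Nash type inequalities [Na, BCS].

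### 1.3 New results

Let
$$K(a)=\sup\{\|\Gamma_a(t,s)f\|_\infty:\ t>s,\ f\in L^2,\ \|f\|_\infty\le1\}.$$
Thus $K(a)<\infty$ says that the maximum principle holds up to a constant.

**Theorem 1.** *For $a\in\mathcal E$ the following are equivalent, with quantitative dependence of the constants.*

* (i) $a\in\mathcal M$.
* (ii) $K(a)<\infty$.
* (iii) $\omega(\{|\Gamma_a(t,s)^*g|>\lambda\})\le C\|g\|_1/\lambda$ *for all $t>s$, $\lambda>0$ and $g\in L^1\cap L^2$.*
* (iv) $|\Gamma_a(t,s)f(x)|\le CV(x,\sqrt{t-s})^{-1/2}\|f\|_2$ *a.e., for all $t>s$ and $f\in L^2$.*

*Moreover, each of the following is equivalent to $a\in\mathcal G$.*

* (a) *The operators $\Gamma_a(t,s)$ are uniformly bounded on $L^1$ and on $L^\infty$.*
* (b) *They and their adjoints are uniformly of weak type $(1,1)$.*
* (c) *The bound (G) holds with $k=0$.*

The next theorem is the main result. Interiors refer to the $L^\infty$ norm.

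**Theorem 2.** *For every $n\ge1$ and $\omega\in A_2$,*
$$\operatorname{int}\mathcal M=\mathcal N,\qquad \operatorname{int}\mathcal G=\{a:\ a,a^\dagger\in\mathcal N\}.$$
*Quantitatively, if $K(b)\le K$ for all $b\in\mathcal E$ with $\|b-a\|_\infty\le\varepsilon$, then (N) holds for $a$, with $C$ and $\alpha$ depending only on $K$, $\varepsilon$ and structural constants.*

The inclusion $\mathcal N\subset\operatorname{int}\mathcal M$ is the weighted form of the known perturbation theorem. The opposite inclusion is its converse: Hölder regularity is *necessary* for stability. The next theorem shows that the interiors cannot be dropped.

**Theorem 3.** *Let $n\ge3$ and $\omega=1$. There are time-independent $a_\varepsilon\in\mathcal E$, defined for small $\varepsilon\ge0$, with $\|a_\varepsilon-a_0\|_\infty\le C\varepsilon$, such that:*

1. *$a_0\in\mathcal G$, but $\mathcal H_{a_0}$ has a bounded discontinuous solution, and its heat kernel has no continuous representative;*
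2. *for $\varepsilon>0$ we have $a_\varepsilon\in\mathcal M$ and $a_\varepsilon^\dagger\notin\mathcal M$.*

*In particular $\mathcal G$ is not open, and neither Moser hypothesis can be removed from Baadi's theorem.*

We also extend the second part of Baadi's theorem, which is the case $\varepsilon=0$ below.

**Corollary 4.** *There are structural constants $\varepsilon_0,c,C>0$ such that, if $\varepsilon=\|\operatorname{Im}a\|_\infty\le\varepsilon_0$, then $a$ and $a^\dagger$ satisfy (N) and (G) with structural constants, and almost everywhere*
$$\operatorname{Re}\Gamma_a(t,x;s,y)\ge\frac{c\,e^{-C|x-y|^2/(t-s)}-C\varepsilon\, e^{-c|x-y|^2/(t-s)}}{\sqrt{V(x,\sqrt{t-s})\,V(y,\sqrt{t-s})}}.$$

To our knowledge, Theorem 1 for time-dependent complex coefficients, the inclusion $\operatorname{int}\mathcal M\subset\mathcal N$, and Theorem 3 are new even for $\omega=1$. The perturbations used in Theorem 2 depend on time even when $a$ does not. We make no claim about stability under time-independent perturbations alone.

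The idea behind Theorem 2 is as follows. If a bounded solution oscillates at some scale near a point, a *large* change of the coefficients at that scale changes its value near the point. By analytic continuation, a *small complex* change also has a definite effect. The effects of different scales are orthogonal on a torus, so a uniform maximum principle limits the number of such scales.

## 2. Preliminaries

We use standard properties of $A_2$ weights [St, Chapter V]. For $\beta>0$,
$$V(y,R)\le C\Big(1+\frac{R+|x-y|}r\Big)^{2n}V(x,r),\qquad \int e^{-\beta|y-x|/r}\,d\omega(y)\le C_\beta V(x,r).\tag{2.1}$$
The $A_\infty$ property gives $\omega(E)/\omega(B)\le C(|E|/|B|)^{c}$ for subsets $E$ of a ball $B$.

By [FKS] (or directly, if $n=1$), there is $\chi>1$ such that on balls of radius $r$
$$(|f|^{2\chi})_B^{1/\chi}\le C\,(|f|^2+r^2|\nabla f|^2)_B .\tag{2.2}$$
For bounded convex open sets $D$,
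$$\|f-(f)_D\|_{L^2(D)}\le C\,\frac{(\operatorname{diam}D)^{n+1}}{|D|}\,\|\nabla f\|_{L^2(D)}.\tag{2.3}$$
This follows from the pointwise potential estimate [GT, Lemma 7.16] and the $L^2(d\omega)$ bound for the Hardy–Littlewood maximal operator.

We take the $L^2$ theory from [B1, §§3–4]. For $f\in L^2$ and $F,G\in L^2(s,t;L^2)$, the problem
$$\mathcal H_aw=F+\operatorname{div}_\omega G,\qquad w(s)=f\tag{2.4}$$
has a unique solution in $L^2(s,t;H^1_\omega)$. It belongs to $C([s,t];L^2)$ and satisfies the energy identity. If $F=G=0$, then $w=\Gamma_a(\cdot,s)f$. We have $\Gamma_a(t,s)=\Gamma_a(t,\tau)\Gamma_a(\tau,s)$.

Local solutions are continuous in time with values in $L^2_{\rm loc}$. For $\rho<\rho'$ they satisfy Caccioppoli's inequality
$$J(\rho):=\sup_{t-\rho^2\le\tau\le t}\int_{B(x,\rho)}|u(\tau)|^2+\iint_{Q_\rho(t,x)}|\nabla u|^2\le\frac{C}{(\rho'-\rho)^2}\iint_{Q_{\rho'}(t,x)}|u|^2.\tag{2.5}$$

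The next three lemmas are standard in nature. The first is the weighted energy estimate of Gaffney and Davies.

**Lemma 2.1.** *Let $w$ solve (2.4), with $t-s\le r^2$. If $\psi$ is real and Lipschitz with $|\nabla\psi|\le1/r$, then*
$$\sup_{[s,t]}\|e^\psi w\|_2^2+\int_s^t\|e^\psi\nabla w\|_2^2\le C\|e^\psi f\|_2^2+C\int_s^t\big(r^2\|e^\psi F\|_2^2+\|e^\psi G\|_2^2\big).$$

*Proof.* For bounded $\psi$, testing with $e^{2\psi}w$ and using Young's inequality gives
$$\frac d{d\tau}\|e^\psi w\|_2^2+\nu\|e^\psi\nabla w\|_2^2\le C\big(r^{-2}\|e^\psi w\|_2^2+r^2\|e^\psi F\|_2^2+\|e^\psi G\|_2^2\big).$$
Apply Gronwall's lemma. For general $\psi$, truncate and use Fatou's lemma. ∎

Define the mutually dual norms
$$\|f\|_{x,r}=V(x,r)^{-1/2}\|e^{-|\cdot-x|/r}f\|_2,\qquad \|g\|^*_{x,r}=V(x,r)^{1/2}\|e^{|\cdot-x|/r}g\|_2 .$$
Let $X_{x,r}$ be the Hilbert space defined by the first one. By (2.1),
$$\|f\|_{x,r}\le C\|f\|_\infty,\qquad \|f\|_{x,r/2}\le C\|f\|_{x,r},\qquad \int e^{|\cdot-x|/(2r)}|g|\le C\|g\|^*_{x,r}.\tag{2.6}$$

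By Lemma 2.1, $\Gamma_a(t,s)f=\lim_{R\to\infty}\Gamma_a(t,s)(1_{B(0,R)}f)$ exists for $f\in X_{x,r}$. The function $u=\Gamma_a(\cdot,s)f$ is a solution in every cylinder contained in $\{\tau>s\}$, and
$$\sup_{s\le\tau\le s+r^2}\|u(\tau)\|_{x,r}^2+\int_s^{s+r^2}\|\nabla u\|_{x,r}^2\le C\|f\|_{x,r}^2.\tag{2.7}$$
The composition law and duality pass to this extension. So does the bound $\|\Gamma_a(t,s)f\|_\infty\le K(a)\|f\|_\infty$.

**Lemma 2.2.** *Let $0<t-s\le r^2$. Then $\Gamma_a(t,s)1=1$, and $a\mapsto\Gamma_a(t,s)$ is holomorphic from $\mathcal E$ to the bounded operators on $X_{x,r}$. If $a,b$ have ellipticity constants $\nu,M$, the operator norm of $\Gamma_a(t,s)-\Gamma_b(t,s)$ is at most $C\|a-b\|_\infty$.*

*Proof.* Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. Then $\Gamma_a(\cdot,s)\zeta_R-\zeta_R$ solves (2.4) with $f=F=0$ and $G=a\nabla\zeta_R$. By Lemma 2.1 it tends to $0$ in $X_{x,r}$. This gives $\Gamma_a(t,s)1=1$.

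Let $P_aG$ denote the solution of (2.4) with $f=F=0$. For $f\in L^2$, the functions $u_b=\Gamma_b(\cdot,s)f$ satisfy
$$u_b=u_a+P_a\big((b-a)\nabla u_b\big).$$
Lemma 2.1 with $\psi=-|\cdot-x|/r$ gives the Lipschitz bound. It also shows that the Neumann series for this equation converges in the norm on the left of (2.7) when $\|b-a\|_\infty$ is small. This proves holomorphy. ∎

**Lemma 2.3.** *For every $a\in\mathcal E$ and every solution in $Q_{2R}(t,x)$,*
$$(|u(t)|^2)_{B(x,R)}^{1/2}\le C\,\big((|u|^{1/2})_{Q_{2R}(t,x)}\big)^2 .$$

*Proof.* Rescale so that $R=1$ and $V(x,1)=1$. Put $p=4-2/\chi>2$. Hölder's inequality and (2.2) give $\|u\|^2_{L^p(Q_\rho)}\le CJ(\rho)$ for $1\le\rho\le3/2$.

In (2.5), interpolate $L^2$ between $L^{1/2}$ and $L^p$ and use Young's inequality. For some structural $\beta$ and all $1\le\rho<\rho'\le3/2$, this gives
$$J(\rho)\le\tfrac12J(\rho')+C(\rho'-\rho)^{-\beta}\|u\|^2_{L^{1/2}(Q_2)}.$$
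Iterate along $\rho_i=(3-q^i)/2$, where $0<q<1$ and $2q^\beta>1$. Since $J(3/2)<\infty$, we obtain $J(1)\le C\|u\|^2_{L^{1/2}(Q_2)}$. ∎

## 3. Local regularity in terms of operator norms

Call a triple $(t,x,r)$ a *base*. Given a base, put
$$r_j=2^{-j}r,\qquad t_j=t-r_j^2,\qquad T_{j,i}=\Gamma_a(t_j,t_i)\quad(0\le i\le j),$$
$$\|f\|_{(j)}=\|f\|_{x,r_j},\qquad \|g\|^*_{(j)}=\|g\|^*_{x,r_j},\qquad [f]_{(j)}=\inf_{c\in\mathbb C}\|f-c\|_{(j)}.$$
We measure size and oscillation after $m$ scales by
$$S_m(a)=\sup\|T_{m,0}f\|_{(m)},\qquad O_m(a)=\sup\,[T_{m,0}f]_{(m)} .$$
Both suprema run over all bases and all $f$ with $\|f\|_{(0)}\le1$.

Using the base $(t,x,r_i)$, duality and $T_{j,i}1=1$, we get
$$\|T_{j,i}f\|_{(j)}\le S_{j-i}\|f\|_{(i)},\quad \|T_{j,i}^*g\|^*_{(i)}\le S_{j-i}\|g\|^*_{(j)},\quad [T_{j,i}f]_{(j)}\le O_{j-i}[f]_{(i)}.\tag{3.1}$$
Together with (2.6), (2.7) and Lemma 2.2, this gives
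$$O_{m+l}\le O_mO_l,\qquad O_m\le S_m\le C^m,\qquad |O_m(a)-O_m(b)|\le C^m\|a-b\|_\infty.\tag{3.2}$$
Here $C$ is structural if $a,b$ have common ellipticity constants.

**Proposition 3.1.** *With quantitative dependence of the constants:*

1. *$a\in\mathcal M$ if and only if $\sup_mS_m(a)<\infty$.*
2. *$a\in\mathcal N$ if and only if $O_m(a)\le C2^{-\alpha m}$ for some $C,\alpha>0$ and all $m$. This holds if and only if $O_m(a)<1$ for some $m\ge1$.*

*Proof.* The last equivalence follows from (3.2).

*From local estimates to operator norms.* Let $a\in\mathcal M$ and $u=\Gamma_a(\cdot,t_0)f$. Apply (M) in the cylinders $Q_r(t,y)$, and use (2.7) and (2.1). For every $\tau\in[t_1,t]$ and almost every $y$,
$$|u(\tau,y)|\le Ce^{3|y-x|/(2r)}\|f\|_{(0)}.\tag{3.3}$$
For $m\ge1$ we have $3/(2r)\le3/(4r_m)$. Hence (2.1) gives $\|u(t_m)\|_{(m)}\le C\|f\|_{(0)}$.

If $a\in\mathcal N$, use (N) for $|y-x|<r/2$ and (3.3) elsewhere. This gives
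$$|u(t_m,y)-u(t_m,x)|\le C(|y-x|/r)^\alpha e^{3|y-x|/(2r)}\|f\|_{(0)},$$
and therefore $[u(t_m)]_{(m)}\le C2^{-\alpha m}\|f\|_{(0)}$.

*From operator norms to local estimates.* Let $u$ be a solution in $Q_{2R}$ with $(|u|^2)_{Q_{2R}}=1$. Fix $(t,x)\in Q_R$ and use the base $(t,x,r)$ with $r=R/4$. Choose $\zeta\in C_c^\infty(B(x,2r))$ with $\zeta=1$ on $B(x,r)$ and $|\zeta|+r|\nabla\zeta|\le C$.

The function $w=\zeta u$ solves (2.4) on $(t_0,t)$ with
$$F=-a\nabla u\cdot\nabla\zeta,\qquad G=-u\,a\nabla\zeta .$$
Both vanish on $B(x,r)$. By (2.5),
$$\|w(t_0)\|_{(0)}\le C,\qquad \int_{t_0}^t\big(r^2\|F\|_2^2+\|G\|_2^2\big)\le CV(x,r).$$
Lemma 2.1 on $(t_j,t)$, with $\psi=-|\cdot-x|/r_j$, now yields
$$\sup_{t_j\le\tau\le t}\|w(\tau)-\Gamma_a(\tau,t_j)w(t_j)\|_{(j)}\le\epsilon_j:=C2^{nj}e^{-2^j}.\tag{3.4}$$
Put $q_0=w(t_0)$ and $q_i=w(t_i)-T_{i,i-1}w(t_{i-1})$ for $i\ge1$. Then $\|q_i\|_{(i)}\le C\epsilon_{i-1}$ for $i\ge1$, and
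$$w(t_j)=\sum_{i=0}^jT_{j,i}q_i .$$

Suppose $\sup_m S_m<\infty$. Then $\|w(t_j)\|_{(j)}\le C$ by (3.1). By (3.4) and (2.7), $(|u(t)|^2)_{B(x,r_j)}\le C$ for all $j$. Lebesgue differentiation gives (M).

Suppose instead that $O_m\le C2^{-\alpha m}$, where we may take $\alpha\le1$. The same sum gives constants $c_j=c_j(t,x)$ with $\|w(t_j)-c_j\|_{(j)}\le C2^{-\alpha j}$. Since the propagators fix constants, (3.4) and (2.7) imply
$$\sup_{t_j\le\tau\le t}(|u(\tau)-c_j|^2)^{1/2}_{B(x,r_j)}\le C2^{-\alpha j}.\tag{3.5}$$

We conclude by Campanato's argument. By doubling, $|c_0|\le C$ and $|c_{j+1}-c_j|\le C2^{-\alpha j}$. So $c_j$ converges, at rate $2^{-\alpha j}$, to a bounded function, which equals $u$ almost everywhere. Let $(t',x')\in Q_R$ satisfy $t'\le t$ and $|x-x'|+|t-t'|^{1/2}\le r_j/2$. Comparing (3.5) for the two points, at time $t'$ on $B(x,r_j/2)$, gives
$$|c_j(t,x)-c_j(t',x')|\le C2^{-\alpha j}.$$
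This proves (N). ∎

By (3.2) and Proposition 3.1, **the set $\mathcal N$ is open**.

## 4. Proof of Theorem 1

Assume (i). By (3.3), for almost every $y\in B(x,r)$,
$$|\Gamma_a(t,t-r^2)f(y)|\le C\|f\|_{x,r}\le C\min\big(\|f\|_\infty,\ V(y,r)^{-1/2}\|f\|_2\big).$$
This gives (ii) and (iv). Duality and Chebyshev's inequality show that (ii) implies (iii).

We now show that each of (iii), (iv) and (c) implies (i). Fix a base, an integer $m$, and $g$ with $\|g\|^*_{(m)}\le1$. Put
$$v(\tau)=\Gamma_a(t_m,\tau)^*g,\qquad E_j=\|v(t_j)\|^*_{(j)}\quad(0\le j\le m).$$
By duality and Proposition 3.1, it suffices to prove $E_0\le C$, uniformly in the base, $m$ and $g$.

**Step 1: a bound near the centre.** We claim that for every $L\ge1$,
$$V(x,r_j)^{1/2}\|v(t_j)\|_{L^2(B(x,Lr_j))}\le C_L\qquad(0\le j\le m).\tag{4.1}$$
This is clear for $j=m$. Let $j<m$ and $\rho^2=t_m-t_j\in[\frac34r_j^2,r_j^2]$. By (2.1) and (2.6),
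$$\|g\|_1\le C,\qquad \int|g|\,V(\cdot,\rho)^{-1/2}\le CV(x,r_j)^{-1/2}.$$

Under (iv), duality gives $\|v(t_j)\|_2\le CV(x,r_j)^{-1/2}$. Under (c), we get $|v(t_j,y)|\le CV(y,\rho)^{-1/2}V(x,r_j)^{-1/2}$. Either bound implies (4.1).

Under (iii), integration of the distribution function gives
$$(|v(\tau)|^{1/2})_B\le C\omega(B)^{-1/2}$$
for all balls $B$ and all $\tau<t_m$. Apply Lemma 2.3 for $a^\dagger$, with time reversed, on $(t_j,t_j+r_j^2/4)\times B(y,r_j/2)$. We obtain
$$(|v(t_j)|^2)^{1/2}_{B(y,r_j/4)}\le C/V(y,r_j)\qquad\text{for every }y.$$
Covering $B(x,Lr_j)$ by $C_L$ such balls proves (4.1).

**Step 2: the tails.** We use a recursion over scales in the spirit of Grigor'yan [Gr]. Apply Lemma 2.1 to the adjoint equation between $t_j$ and $t_{j-1}$, with $\psi=|\cdot-x|/(2r_j)$. Then split the integral at distance $Lr_j$ from $x$:
$$E_{j-1}\le C_0V(x,r_j)^{1/2}\|e^{|\cdot-x|/(2r_j)}v(t_j)\|_2\le C_0e^{L/2}C_L+C_0e^{-L/2}E_j .$$
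The constant $C_0$ is structural. Choose $L$ with $C_0e^{-L/2}\le1/2$. Since $E_m\le1$, iteration gives $E_0\le C$. This proves (i).

Finally, by the equivalence of (i)–(iii), each of (a) and (b) is equivalent to $a,a^\dagger\in\mathcal M$. By Baadi's theorem this is equivalent to $a\in\mathcal G$. Clearly (G) implies (c). Conversely, (c) is invariant under $a\mapsto a^\dagger$, so it implies $a,a^\dagger\in\mathcal M$ by the argument above. ∎

## 5. Proof of Theorem 2

### 5.1 Two lemmas at unit scale

In this subsection $V(0,1)=1$. An *$(h,R)$-box* is a product $D$ of open intervals with
$$(-h,h)^n\subset D\subset(-R,R)^n .$$
The first lemma says that averages over such boxes detect nonzero functions.

**Lemma 5.1.** *Given $\Lambda,\delta>0$, there are $h,R,\eta>0$, depending only on $\Lambda,\delta,n,[\omega]_{A_2}$, with the following property. If*
$$\|\phi\|_\infty+\|\nabla\phi\|_{0,1}\le\Lambda\qquad\text{and}\qquad\|\phi\|_{0,1}\ge\delta,$$
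*then $|(\phi)_D|\ge\eta$ for some $(h,R)$-box $D$.*

*Proof.* Let $\Omega=(-R,R)^n$. By (2.1) we can choose $R\ge1$ so that $\|\Lambda 1_{\Omega^c}\|_{0,1}\le\delta/2$. Then $\|\phi\|_{L^2(\Omega)}\ge\delta/2$.

Divide $\Omega$ into equal cubes $P$ of side $2h$, with $R/h$ an odd integer. The central cube is then $(-h,h)^n$. By (2.3), for $h$ small enough,
$$\sum_P\|\phi-(\phi)_P\|^2_{L^2(P)}\le Ch^2e^{2\sqrt nR}\Lambda^2\le\delta^2/16 .$$
Hence some cube $P$ satisfies $|(\phi)_P|\ge\delta/(4\omega(\Omega)^{1/2})$.

Consider a side $(p,q)$ of $P$ other than $(-h,h)$. If $p\ge h$, then $1_{(p,q)}=1_{(-h,q)}-1_{(-h,p)}$ almost everywhere. The case $q\le-h$ is symmetric. So $1_P$ is almost everywhere a signed sum of at most $2^n$ indicators of $(h,R)$-boxes. One of these boxes satisfies
$$|(\phi)_D|\ge2^{-n}\frac{\omega(P)}{\omega(\Omega)}|(\phi)_P| .$$
By (2.1), the right side is bounded below as required. ∎

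The second lemma says that an elliptic diffusion can approximately perform the averaging over a box.

**Lemma 5.2.** *Given $h,R,\eta'>0$, there is $\lambda\ge1$, depending only on these numbers, $n$ and $[\omega]_{A_2}$, with the following property. Let $D$ be an $(h,R)$-box and put*
$$b_D=\lambda1_D+\lambda^{-1}1_{D^c},\qquad \mathcal L=-\operatorname{div}_\omega(b_D\nabla).$$
*Then for $s\in[\frac14,1]$ and $v\in L^1\cap L^2$ with $\int v=1$,*
$$\Big\|e^{-s\mathcal L}v-\frac{1_D}{\omega(D)}\Big\|_1\le2\|v\|_{L^1(D^c)}+\eta'\|v\|_2 .$$

*Proof.* The operator $\mathcal L$ is self-adjoint and comes from a Dirichlet form, so $e^{-s\mathcal L}$ is an $L^1$ contraction [Da, §§1.3–1.4]. It preserves integrals by Lemma 2.2. Put $w=e^{-s\mathcal L}(1_Dv)$. Then
$$\|e^{-s\mathcal L}v-w\|_1\le\|v\|_{L^1(D^c)},\qquad \Big|\int_Dw-1\Big|\le\|v\|_{L^1(D^c)}+\|w\|_{L^1(D^c)}.$$
The quantity to be estimated is therefore at most
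$$2\|v\|_{L^1(D^c)}+2\|w\|_{L^1(D^c)}+\|w-(w)_D\|_{L^1(D)}.$$

The spectral theorem gives $\lambda\int_D|\nabla w|^2\le\|\mathcal L^{1/2}w\|_2^2\le\|v\|_2^2$. By (2.3), the last term is at most $C_{h,R}\lambda^{-1/2}\|v\|_2$.

For the middle term, let $\psi=\lambda^{1/2}\operatorname{dist}(\cdot,D)$. Then $b_D|\nabla\psi|^2\le1$. For $W(\tau)=e^{-\tau\mathcal L}(1_Dv)$, the energy identity (with $\psi$ first truncated) gives
$$\frac d{d\tau}\|e^\psi W\|_2^2\le2\int b_D|\nabla\psi|^2|e^\psi W|^2\le2\|e^\psi W\|_2^2 .$$
Thus $\|e^\psi w\|_2\le e\|v\|_2$, and
$$\|w\|_{L^1(D^c)}\le e\,\|e^{-\psi}\|_{L^2(D^c)}\|v\|_2 .$$
Moreover,
$$\int_{D^c}e^{-2\psi}\le\omega\big(\{0<\operatorname{dist}(\cdot,D)\le\lambda^{-1/4}\}\big)+e^{-\lambda^{1/4}}\int e^{-\operatorname{dist}(\cdot,D)} .$$
By the $A_\infty$ property and (2.1), this tends to $0$ as $\lambda\to\infty$, at a rate depending only on $R,n,[\omega]_{A_2}$. ∎

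### 5.2 The quantitative statement

Assume that $K(b)\le K$ whenever $b\in\mathcal E$ and $\|b-a\|_\infty\le\varepsilon$. Note that $K\ge1$, because constants are preserved. By Theorem 1 and Proposition 3.1, $\sup_mS_m(a)\le S$ for some $S$ depending only on $K$ and structural constants.

**Claim.** *For each $\delta>0$ there is $m$, depending only on $\delta,K,\varepsilon$ and structural constants, such that for every base*
$$[T_{m,0}f]_{(m)}\le S\delta\,\|f\|_\infty\qquad(f\in L^\infty).$$

*Proof.* We take $m=Nl$. The integer $l$ is chosen in Step 1, independently of $N$, and $N$ is chosen in Step 3.

Suppose the inequality fails for some base and some $f$ with $\|f\|_\infty=1$. Let $u=\Gamma_a(\cdot,t_0)f$, so that $|u|\le K$. By (3.1),
$$[u(t_j)]_{(j)}>\delta\qquad(0\le j\le m).\tag{5.1}$$
Define
$$g=\frac{1_{B(x,r_m)}}{V(x,r_m)},\qquad v_j=T_{m,j}^*g,\qquad c_*=\langle u(t_m),g\rangle .$$
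Then $|c_*|\le K$. By (3.1) and Lemma 2.2,
$$\|v_j\|^*_{(j)}\le eS,\qquad \int v_j=1.\tag{5.2}$$

**Step 1: a large perturbation in one time slab has a definite effect.** Fix $k\in\{0,\dots,N-1\}$ and put $j=kl$.

In this step we translate, dilate and normalize the weight so that $(t,x,r_j)=(0,0,1)$ and $V(0,1)=1$. This preserves the structural constants. The densities $g,v_i$ are rescaled so as to preserve their integrals, which also preserves the pairings and (5.2). Now
$$t_j=-1,\qquad t_{j+1}=-\tfrac14,\qquad t_{j+l}=-4^{-l}.$$

By (2.7), there is $\tau\in(-1,-\frac12)$ with $\|\nabla u(\tau)\|_{0,1}\le CK$. Put $\phi=u(\tau)-c_*$. Then $\|\phi\|_\infty\le2K$. By (5.1), (2.6) and (2.7),
$$\delta<\|u(-\tfrac14)-c_*\|_{0,1/2}\le C\|\phi\|_{0,1}.$$
Lemma 5.1 gives an $(h,R)$-box $D$ with $|(\phi)_D|\ge\eta$. The numbers $h,R,\eta$ depend only on $\delta$, $K$ and structural constants.

Let $v=v_{j+l}$. By (5.2), (2.6) and (2.1),
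$$\|v\|_{L^1(D^c)}\le CSe^{-2^{l-1}h},\qquad \|v\|_2\le CS2^{nl}.$$
Choose first $l\ge1$ large, and then $\lambda$ by Lemma 5.2, so that
$$\big\|e^{-s\mathcal L}v-1_D/\omega(D)\big\|_1\le\frac{\eta}{4K},\qquad\text{where } s=-4^{-l}-\tau\in[\tfrac14,1].$$
The choices of $l$ and $\lambda$ depend only on $\delta$, $K$ and structural constants. In particular they do not depend on $k$ or $N$.

Let $b_k$ equal $b_DI$ for times in $(\tau,-4^{-l})$, and equal $a$ at all other times. By the composition law and (5.2),
$$\langle\Gamma_{b_k}(t_m,t_0)f,g\rangle-c_*=\langle e^{-s\mathcal L}u(\tau),v\rangle-c_*=\langle\phi,e^{-s\mathcal L}v\rangle .$$
The right side differs from $(\phi)_D$ by at most $\eta/2$.

Return to the original coordinates and put $d_k=b_k-a$. This function is supported in the time slab $(t_{kl},t_{(k+1)l})$, and
$$\|d_k\|_\infty\le M+\lambda,\qquad \big|\langle\Gamma_{a+d_k}(t_m,t_0)f,g\rangle-c_*\big|\ge\eta/2.\tag{5.3}$$

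**Step 2: a small complex perturbation has a definite effect.** Let $\nu_1=\min(\nu,1/\lambda)$, and define $\sigma>0$ by
$$2\sigma(M+\lambda)=\min(\varepsilon,\nu_1/2).$$
Put $U=\{z\in\mathbb C:\operatorname{dist}(z,[0,1])<2\sigma\}$. Convex combinations of $a$ and $b_k$ have coercivity constant at least $\nu_1$. So for $z\in U$ the coefficients $a+zd_k$ are uniformly bounded, with coercivity constant at least $\nu_1/2$.

By Lemma 2.2, the function
$$\Phi_k(z)=\langle\Gamma_{a+zd_k}(t_m,t_0)f,g\rangle-c_*=\langle\Gamma_{a+zd_k}(t_{j+l},t_j)u(t_j),v_{j+l}\rangle-c_*$$
is holomorphic on $U$. It satisfies $\Phi_k(0)=0$ and $|\Phi_k(1)|\ge\eta/2$. The second expression, together with (5.2) and (3.2), gives
$$|\Phi_k(z)|\le CKS\,S_l(a+zd_k)+K\le C_1,$$
where $C_1$ is independent of $k$ and $N$.

It follows that there is $\eta_1=\eta_1(\sigma,C_1,\eta)>0$ such that
$$\frac1{2\pi}\int_0^{2\pi}|\Phi_k(\sigma e^{i\theta})|^2\,d\theta\ge\eta_1.\tag{5.4}$$
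Indeed, if no such constant existed, Montel's theorem would produce a holomorphic function on the connected set $U$ that vanishes on $|z|=\sigma$ but not at $1$.

**Step 3: different slabs are orthogonal.** The functions $d_k$ have disjoint supports. Hence $\|\sum_kz_kd_k\|_\infty\le\min(\varepsilon,\nu/2)$ when all $|z_k|<2\sigma$. On this polydisc the function
$$\Phi(z_0,\dots,z_{N-1})=\big\langle\Gamma_{a+\sum_kz_kd_k}(t_m,t_0)f,g\big\rangle=\sum_\beta c_\beta z^\beta$$
is holomorphic. By our hypothesis it is bounded by $K$.

The function $\Phi_k(z_k)$ consists of exactly those nonconstant terms of the series that involve only $z_k$. Parseval's identity on the torus of radius $\sigma$, combined with (5.4), gives
$$N\eta_1\le\sum_\beta|c_\beta|^2\sigma^{2|\beta|}\le K^2 .$$
Choosing $N>K^2/\eta_1$ gives a contradiction and proves the Claim. ∎

It remains to pass from bounded data to data with $\|f\|_{(0)}\le1$. Split $T_{1,0}f=f'+f''$, where $f'$ is the restriction to $B(x,Lr)$. By (3.3) and (2.7),
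$$\|f'\|_\infty\le Ce^{3L/2},\qquad \|f''\|_{(1)}\le Ce^{-L}\|T_{1,0}f\|_{(0)}\le Ce^{-L}.$$
Apply the Claim to $f'$ with the base $(t,x,r/2)$, and apply (3.1) to $f''$. This gives
$$O_{m+1}(a)\le CS\big(e^{3L/2}\delta+e^{-L}\big).$$
Choose $L$ large and then $\delta$ small, so that the right side is at most $1/2$. Proposition 3.1 now gives (N), with the dependence of constants stated in Theorem 2.

### 5.3 Removing the uniformity

Suppose only that an open ball $\mathcal B$ centred at $a$ lies in $\mathcal M$. We show that $a\in\mathcal N$.

By Theorem 1, $K(b)<\infty$ for each $b\in\mathcal B$. The number $K(b)$ is the supremum of $|\langle\Gamma_b(t,s)f,g\rangle|$ over $t>s$ and over bounded, compactly supported $f,g$ with $\|f\|_\infty,\|g\|_1\le1$. So $K$ is lower semicontinuous by Lemma 2.2. By Baire's theorem, $K$ is bounded on some ball contained in $\mathcal B$. By §5.2, the centre $b$ of that ball belongs to $\mathcal N$.

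We transfer this information to $a$ by subharmonicity, as in Vesentini's theorem on the spectral radius [Ve]. Put $a(z)=a+z(b-a)$. For $z$ in a neighbourhood of the closed unit disc, these coefficients lie in $\mathcal B$ and have common ellipticity constants. By duality,
$$O_m(a(z))=\sup|\langle\Gamma_{a(z)}(t_m,t_0)f,g\rangle| ,$$
where the supremum is over all bases, all $\|f\|_{(0)}\le1$, and all $\|g\|^*_{(m)}\le1$ with $\int g=0$. Each pairing is holomorphic in $z$. The sub-mean value inequality for the logarithm of its modulus therefore gives
$$\frac1m\log O_m(a)\le\frac1{2\pi}\int_0^{2\pi}\frac1m\log O_m\big(a(e^{i\theta})\big)\,d\theta .$$

The integrands are measurable and uniformly bounded above, by (3.2). Their upper limit as $m\to\infty$ is at most $0$ for every $\theta$, because $a(e^{i\theta})\in\mathcal M$ and $O_m\le S_m$. It is strictly negative for $\theta$ near $0$, because $b\in\mathcal N$ and $\mathcal N$ is open. Fatou's lemma gives
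$$\limsup_{m\to\infty}\frac1m\log O_m(a)<0 .$$
Hence $a\in\mathcal N$ by Proposition 3.1.

We have proved $\operatorname{int}\mathcal M\subset\mathcal N$. The reverse inclusion holds because $\mathcal N$ is an open subset of $\mathcal M$. Finally, $a\mapsto a^\dagger$ is an isometric involution and $\mathcal G=\mathcal M\cap\mathcal M^\dagger$. Therefore $\operatorname{int}\mathcal G=\mathcal N\cap\mathcal N^\dagger$. ∎

## 6. Proof of Corollary 4

The real matrix $a_0=(a+\bar a)/2$ has the same ellipticity constants as $a$. For real coefficients, (N) holds with structural constants. This is the standard consequence of Moser's estimate and the Harnack inequality; see [Is, Theorems A and B] and [B1, §6].

By Proposition 3.1 and (3.2), there are structural $m$ and $\varepsilon_1\in(0,\nu/2]$ such that
$$O_m(b),\ O_m(b^\dagger)\le\tfrac12\qquad\text{whenever }\|b-a_0\|_\infty\le\varepsilon_1 .$$
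All these $b$ and $b^\dagger$ satisfy (N) with structural constants. By Baadi's theorem they satisfy (G) with one common right side, which we call $\mathsf G(t,x;s,y)$.

Take $\varepsilon_0=\varepsilon_1/2$ and $0<\varepsilon\le\varepsilon_0$. For cubes $E,F$, apply the Schwarz lemma on $|z|<\varepsilon_1/\varepsilon$ to
$$z\mapsto\big\langle(\Gamma_{a_0+z\operatorname{Im}a}-\Gamma_{a_0})(t,s)1_E,1_F\big\rangle .$$
Its modulus is at most $2\int_F\int_E\mathsf G$. Evaluating at $z=i$ and using Lebesgue differentiation gives
$$|\Gamma_a(t,x;s,y)-\Gamma_{a_0}(t,x;s,y)|\le\frac{2\varepsilon}{\varepsilon_1}\,\mathsf G(t,x;s,y)\quad\text{a.e.}$$
Combine this with Baadi's lower bound for $\Gamma_{a_0}$. ∎

## 7. Proof of Theorem 3

Homogeneous complex coefficients with singular solutions go back to Maz'ya–Nazarov–Plamenevskii [MNP] and Frehse [Fr]. We place such an example exactly at the threshold of boundedness, and then perturb it in a way that treats the operator and its adjoint differently.

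Let $\omega=1$ and $d=n-2\ge1$. Put
$$\theta=\frac x{|x|},\qquad Z=\frac{(-x_2,x_1,0,\dots,0)}{|x|},\qquad \kappa=i(i+d),\qquad \mu=\frac\kappa{n-1}.$$
For $s,s'\in\mathbb C$ define, with the principal square root and the bilinear dot product,
$$a^{s,s'}\xi=\mu^{-1/2}\big[\mu\xi+(1-\mu)(\theta\cdot\xi)\theta+s(Z\cdot\xi)\theta+s'(\theta\cdot\xi)Z\big].$$
Set $a_\varepsilon=a^{\varepsilon,\kappa\varepsilon}$. Transposition exchanges $s$ and $s'$.

The matrix $a_0$ acts as $\mu^{-1/2}$ on $\theta$ and as $\mu^{1/2}$ on $\theta^\perp$. Both numbers have positive real part. So $a_\varepsilon\in\mathcal E$ for small $\varepsilon$.

**Step 1: the characteristic exponents.** Choose an orthonormal basis of spherical harmonics $Y$ such that $(x_1\partial_2-x_2\partial_1)Y=imY$. If $Y$ has degree $k$, then $|m|\le k$. With $r=|x|$, we have $\operatorname{div}Z=0$ and $\operatorname{div}(r^{\gamma-1}Y\theta)=(\gamma+d)r^{\gamma-2}Y$. Hence, away from the origin,
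$$\operatorname{div}\big(a^{s,s'}\nabla(r^\gamma Y)\big)=\mu^{-1/2}P(\gamma)\,r^{\gamma-2}Y,$$
where
$$P(\gamma)=\gamma(\gamma+d)+im\big(s(\gamma+d)+s'\gamma\big)-\mu k(k+d).$$

We claim that for $a_\varepsilon$, with $\varepsilon$ small independently of $k$ and $m$, the roots of $P$ satisfy
$$\operatorname{Re}\gamma_+\ge0,\qquad \operatorname{Re}\gamma_-<-d/2.\tag{7.1}$$

For $k=0$ the roots are $0$ and $-d$.

For $k=1$ we have $(i+d)+i\kappa=0$. So $\gamma_+=i$ is an exact root for all $\varepsilon$ and $m$. The other root is $-d-i+O(\varepsilon)$.

For $k\ge2$, put $\beta=k(k+d)/(n-1)>1$. At $\varepsilon=0$ the roots are $-d/2\pm(p+iq)$, where $p>0$ and
$$2pq=\beta d,\qquad p^2-q^2=d^2/4-\beta .$$
If $p\le d/2$, then $q\ge\beta$, so $p^2-q^2\le d^2/4-\beta^2$. This is impossible, and therefore $p>d/2$. Also $p/k\to\operatorname{Re}\mu^{1/2}>0$ as $k\to\infty$. So for some $c>0$ and all $k\ge2$,
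$$\operatorname{Re}\gamma_+\ge ck,\qquad \operatorname{Re}\gamma_-\le-d-ck\qquad(\varepsilon=0).$$
The monic polynomials $z\mapsto k^{-2}P(kz)$ have bounded coefficients, which change by $O(\varepsilon)$ uniformly in $k$ and $m$. Their roots therefore change by $o(1)$ uniformly. This proves (7.1).

**Step 2: an elliptic estimate.** Let $\mathcal L=-\operatorname{div}(a_\varepsilon\nabla)$. We show that every $H^1$ solution of $\mathcal Lh=0$ in $B(x,R)$ satisfies
$$(|h|^2)_{B(x,\rho)}\le C\,(|h|^2)_{B(x,R)}\qquad(0<\rho\le R).\tag{7.2}$$

First let $x=0$. Each spherical harmonic coefficient of $h$ solves an Euler equation, so it is a combination of $r^{\gamma_+}$ and $r^{\gamma_-}$. The condition $\nabla h\in L^2$ excludes $r^{\gamma_-}$. By (7.1) and Parseval's identity, the mean of $|h|^2$ on the sphere of radius $r$ is nondecreasing in $r$. This gives (7.2) with $C=1$.

For general $x$ there are three cases.

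* If $|x|\le\rho$, we may assume $\rho<R/4$. Then use $B(x,\rho)\subset B(0,2\rho)\subset B(0,R/2)\subset B(x,R)$.
* If $R\le|x|$, the coefficients have Lipschitz constant $C/R$ in $B(x,R/2)$. Interior Schauder estimates for strongly elliptic systems give (7.2).
* If $\rho<|x|<R$, combine the first two cases through the radius $|x|$.

**Step 3: $a_\varepsilon\in\mathcal M$.** As in [Au], we treat time derivatives as elliptic source terms. Put
$$\|u\|_{[p]}=\sup_{x,\ 0<\rho\le1}\rho^{p}\,(|u|^2)^{1/2}_{B(x,\rho)} .$$
Let $u\in H^1$ with $\mathcal Lu=F\in L^2$, and let $B_j=B(x,2^{-j})$. Let $h_j$ solve $\mathcal Lh_j=0$ in $B_j$ with $u-h_j\in H^1_0(B_j)$. The energy and Poincaré inequalities give
$$(|u-h_j|^2)_{B_j}^{1/2}\le C2^{(p-2)j}\|F\|_{[p]} .$$
On $B_j$ write $u=(u-h_j)+h_0+\sum_{l=1}^j(h_l-h_{l-1})$. Applying (7.2) to $h_0$ and to each difference yields
$$(|u|^2)_{B_j}^{1/2}\le C\|u\|_2+C\sum_{l=0}^j2^{(p-2)l}\|F\|_{[p]} .$$
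Thus, for odd integers $p\ge1$,
$$\|u\|_{[\max(p-2,0)]}\le C\big(\|u\|_2+\|F\|_{[p]}\big).\tag{7.3}$$

The semigroup $e^{-t\mathcal L}$ is analytic on $L^2$. So the functions $u_j=\mathcal L^je^{-\mathcal L}f$ belong to $H^1$ and satisfy $\|u_j\|_2\le C_j\|f\|_2$ and $\mathcal Lu_j=u_{j+1}$. For an odd integer $p\ge n/2$ we have $\|u_j\|_{[p]}\le C_j\|f\|_2$ for all $j$. Finitely many applications of (7.3) give $\|u_0\|_{[0]}\le C\|f\|_2$, that is, $\|e^{-\mathcal L}f\|_\infty\le C\|f\|_2$.

Since $a_\varepsilon$ is homogeneous of degree zero, scaling gives
$$\|e^{-t\mathcal L}f\|_\infty\le Ct^{-n/4}\|f\|_2 .$$
By Theorem 1(iv), $a_\varepsilon\in\mathcal M$ for all small $\varepsilon\ge0$.

**Step 4: singular solutions.** If $P(\gamma)=0$ and $\operatorname{Re}\gamma>-d/2$, then $r^\gamma Y\in H^1_{\rm loc}$. It is a weak solution across the origin, because a point has zero capacity.

For $\varepsilon=0$ we have $a_0^\dagger=\overline{a_0}$. Complex conjugation shows that $a_0^\dagger\in\mathcal M$, so $a_0\in\mathcal G$. On the other hand,
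$$u(x)=|x|^{i}\,x_1/|x|$$
is a bounded stationary solution with no continuous representative.

With $\zeta_R$ as in Lemma 2.2, the function $\zeta_Ru$ solves (2.4) with sources that tend to $0$ uniformly as $R\to\infty$. Lemma 2.1 therefore gives $\Gamma_{a_0}(t,s)u=u$. If the kernel were continuous in $(x,y)$, then (G) and dominated convergence would make $u$ continuous. This proves part 1.

For the transpose $a_\varepsilon^T=a^{\kappa\varepsilon,\varepsilon}$, take $k=1$ and $m=-1$. Then
$$P(i)=-i\varepsilon\big(\kappa(i+d)+i\big)=\varepsilon d\,(d+2i),\qquad P'(i)=d+2i+O(\varepsilon).$$
So $P$ has a root $\gamma=i-\varepsilon d+O(\varepsilon^2)$. For small $\varepsilon>0$ it satisfies $-d/2<\operatorname{Re}\gamma<0$. The complex conjugate of $|x|^{\gamma-1}(x_1-ix_2)$ is then a stationary solution for $a_\varepsilon^\dagger$ that is unbounded near the origin. Hence $a_\varepsilon^\dagger\notin\mathcal M$, which proves part 2. ∎
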